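# Young's superposition principle with finitely many curves: the optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernard proved that every transport measure on a manifold is a superposition of generalized curves, or equivalently a Kantorovich–Rubinstein limit of averages of curves. We determine, up to logarithms, how many curves are needed. In dimension $d\ge2$, every compactly supported transport measure is within $C(\log N)^7N^{-1/d}$ of an average of $N$ smooth curves, with no regularity assumption. The exponent $1/d$ is optimal. It is governed by the dimension of the manifold, although the measures live on the $2d$-dimensional tangent bundle. We obtain the same optimal exponent for approximating a closed measure by a single periodic curve.

## 1. Introduction

### Setting

Let $M$ be a smooth manifold without boundary, of dimension $d\ge2$. As in [B], we embed it as a closed subset of $\mathbb R^m$; every complete Riemannian manifold has an isometric embedding of this kind. Let $I=[0,1]$. Following [B, §3], we give $I\times TM$ the distance
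$$|t-t'|+\min(1,|x-x'|)+|v-v'|.$$
The associated Kantorovich–Rubinstein distance is
$$W_1(\eta,\eta')=\sup_{f\in\mathcal L}\int f\,d(\eta-\eta'),$$
where $\mathcal L$ is the set of $1$-Lipschitz functions vanishing at a fixed point $(0,x_0,0)$. These functions satisfy $|f|\le2+|v|$.

A *transport measure* is a probability measure $\eta=dt\otimes\eta_t$ on $I\times TM$ with $\int|v|\,d\eta<\infty$ and
$$\int(\partial_tg+\partial_xg\cdot v)\,d\eta=0\qquad\text{for all }g\in C_c^\infty((0,1)\times M).$$
The position marginals $\mu_t$ have a narrowly continuous version. The measure $\eta$ is *closed* if $\mu_0=\mu_1$.

A *generalized curve* above an absolutely continuous curve $\gamma$ is a measure $\Gamma=dt\otimes\delta_{\gamma(t)}\otimes\Gamma_t$ with finite first moment, where $\Gamma_t$ is a probability on $T_{\gamma(t)}M$ with mean $\dot\gamma(t)$. When $\Gamma_t=\delta_{\dot\gamma(t)}$, we write $\Gamma=\bar\gamma$. Put
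$$e_N(\eta)=\inf\Big\{W_1\Big(\eta,\frac1N\sum_{i=1}^N\bar\gamma_i\Big):\ \gamma_1,\dots,\gamma_N:I\to M\text{ smooth}\Big\}.$$

### Previous results

Bernard's main theorem [B, Theorems 18 and 19], which develops an idea of Young [Y], says that every transport measure lies in the closed convex hull of the curves, and hence is a superposition of generalized curves. Equivalently, $e_N(\eta)\to0$. He also proves that, on a compact connected manifold, every closed measure is a limit of measures carried by periodic curves [B, Theorem 31]. Both proofs use duality and give no rate.

The superposition principle for the continuity equation [AGS] has since been extended to metric spaces [ST], singular fluxes [ARS], random measures [PS] and equations with reaction [AS]. These are representation theorems. Approximation by finitely many trajectories is studied, without rates, in [FLOS, CLOS].

The closest quantitative results that I know are the following.

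* For compactly supported $\eta$, independent sampling from Bernard's decomposition and the empirical measure bounds of [FG] give $e_N(\eta)\le CN^{-1/(2d)}$.
* Mérigot and Mirebeau [MM] obtain $N^{-1/(2d)}$ for minimizing generalized incompressible flows with Lipschitz pressure gradient. They obtain $N^{-1/d}$ for regular classical flows. Their distance, on path space, is stronger than ours.
* In mean field control, rates for the value function are studied in [DDJ], and the optimal rate is obtained in [Mu]. These results concern the value of a given control problem, rather than the joint law of position and velocity.

### New results

**Theorem A.** *For every compact set $Z\subset M$ there is a constant $C=C(M,Z)$ such that, for every transport measure $\eta$, every $R\ge1$ and every $N\ge2$,*
$$e_N(\eta)\le CR\,\frac{(\log N)^7}{N^{1/d}}+7\int_{\{x\notin Z\text{ or }|v|>R\}}(1+|v|)\,d\eta .$$

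Letting $N\to\infty$, and then enlarging $Z$ and $R$, gives Bernard's theorem in full. For measures supported in $\{x\in Z,\ |v|\le R\}$, the integral vanishes and the rate is uniform.

For a curve $\gamma:\mathbb R\to M$ of integer period $T$, let $\tilde\gamma$ be the average of the $T$ measures $\overline{\gamma(k+\cdot)}$, $0\le k<T$.

**Theorem B.** *Let $M$ be compact and connected. There is $C=C(M)$ such that, for every closed measure $\eta$, every $R\ge1$ and every integer $T\ge2$, some smooth $T$-periodic curve $\gamma$ satisfies*
$$W_1(\eta,\tilde\gamma)\le CR\,\frac{(\log T)^7}{T^{1/d}}+7\int_{\{|v|>R\}}(1+|v|)\,d\eta .$$

**Theorem C.** *Suppose that the $(t,x)$-marginal of a transport measure $\eta$ is not singular with respect to $dt\otimes\mathrm{vol}$. Then there is $c>0$ such that every convex combination of $N$ generalized curves is at distance at least $cN^{-1/d}$ from $\eta$.*

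So the exponent in Theorems A and B is optimal, and $e_N(\eta)=N^{-1/d+o(1)}$ for every compactly supported $\eta$ as in Theorem C. I do not claim that the logarithmic factor is optimal.

Theorem A cannot be proved by selecting curves from a decomposition of $\eta$. We show in §6 that the best such selection can have error at least $cN^{-1/(2d-1)}$.

### Method

We smooth $\eta$ in the position variable at a scale $h$, using a heavy-tailed kernel comparable to $h/(h+|z|)^{d+1}$. We then sample trajectories of the resulting mean velocity field. Passing to mean velocities lowers the integral of every test function that is convex in $v$. The main estimate, Proposition 2, shows that this Jensen gap absorbs the sampling error for all such functions at once. A minimax argument then restores the velocity distribution.

Several ideas are borrowed. Smoothing the density and the momentum together is the device of [AGS]. The sampling of both points and slopes in §2 follows Arya, da Fonseca and Mount [AFM], and rests on Alexandrov's volume estimate. Section 3 uses the principal cubes of harmonic analysis, and chaining with truncation in the spirit of Ossiander [O].

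## 2. A covering lemma

In this section constants depend only on $d$. A *minorant* of $\psi:\mathbb R^d\to\mathbb R$ is an affine function $\ell\le\psi$. Its *slope* is $|\nabla\ell|_\infty$.

Let $\Lambda\ge4$ be a power of two. Define $E_\Lambda(\psi)$ as the set of $w\in[-1,1]^d$ such that $|\psi(w)|\le\Lambda$ and, for each power of two $J\in[1,\Lambda]$, some minorant $\ell$ of slope at most $\Lambda^2/J$ satisfies $\psi(w)-\ell(w)\le J$.

**Lemma 1.** *There is a family $\mathcal U_\Lambda$ of at most $\exp(C\Lambda^{d-1}\log^3\Lambda)$ continuous functions on $\mathbb R^d$ with the following property. Whenever $E_\Lambda(\psi)\neq\emptyset$, some $U\in\mathcal U_\Lambda$ satisfies:*

(a) *$U\ge\ell$ for every minorant $\ell$ of $\psi$ of slope at most $\Lambda^2$;*

(b) *$|U-\psi|\le C$ on $E_\Lambda(\psi)$.*

*Proof.* Write $E=E_\Lambda(\psi)$ and $\chi(p)=\sup_{w\in E}(p\cdot w-\psi(w))$. Then $|\chi(0)|\le\Lambda$ and $|\chi(p)-\chi(q)|\le|p-q|_1$. Moreover,
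$$\chi(q)\le c\quad\text{whenever }w\mapsto q\cdot w-c\text{ is a minorant.}\tag{1}$$

We will describe $\chi$ on $\{|p|_\infty\le\Lambda^2\}$, up to a bounded error, with $C\Lambda^{d-1}\log^3\Lambda$ bits. This suffices. Indeed, the description gives a function $\tilde\chi$ with $\chi-C\le\tilde\chi\le\chi$, and we set
$$U(w)=\sup_{|p|_\infty\le\Lambda^2}\big(p\cdot w-\tilde\chi(p)\big).$$
Property (a) follows from (1). On $E$ we have $U\le\psi+C$ by the definition of $\chi$, and $U\ge\psi-1$ by (a) and the case $J=1$.

Since $\chi$ is Lipschitz, it is enough to describe it at integer points. Fix a power of two $L\in[2\Lambda,\Lambda^2]$. Let $\Pi$ be the set of integer points with $L/2<|p|_\infty\le L$; if $L=2\Lambda$, take instead all integer points with $|p|_\infty\le L$. There are $O(\log\Lambda)$ values of $L$, so we need to describe $\chi$ on $\Pi$ with $C\Lambda^{d-1}\log^2\Lambda$ bits. Put
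$$J=\frac{4\Lambda^2}{L},\qquad \Psi(w)=\max_{|p|_\infty\le2L}\big(p\cdot w-\chi(p)\big),\qquad \Delta_p(w)=\Psi(w)+\chi(p)-p\cdot w .$$
Then $\Psi\le\psi$ on $E$, and $\Delta_p\ge0$ for $|p|_\infty\le2L$.

For $p\in\Pi$, choose $w_p\in E$ with $p\cdot w_p-\psi(w_p)\ge\chi(p)-1$. Thus $\Delta_p(w_p)\le1$. If $L\ge4\Lambda$, the definition of $E$ and (1) give $q=q(p)$ with $|q|_\infty\le L/4$ and $\Delta_q(w_p)\le J$. If $L=2\Lambda$, put $q=p$. Define
$$S_p=\{\Delta_p+\Delta_q/J<3\},\qquad D=\bigcup_{p\in\Pi}S_p .$$
The set $S_p$ is open and convex, and $\Delta_p+\Delta_q/J\le2$ at $w_p$. Using the slopes $p\pm Le_i$ in the definition of $\Psi$ gives $\Delta_p(w)\ge L|w_i|-L$. Hence $D\subset[-2,2]^d$.

*Step 1: $|D|\le CJ/L$.* This is clear if $L=2\Lambda$, since then $J=L$. Otherwise, let $w\in S_p$. Choose $e\in\{\pm e_1,\dots,\pm e_d\}$ with $(p-q)\cdot e\ge L/4$, and put $\tau=28J/L$. Then
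$$\Psi(w+\tau e)+\Psi(w-\tau e)-2\Psi(w)\ge\tau(p-q)\cdot e-\Delta_p(w)-\Delta_q(w)\ge J .$$
On each line parallel to $e$, this second difference is nonnegative. Its integral is $\tau^2$ times the total variation of $\partial_e\Psi$, so it is at most $4L\tau^2$. The second difference is therefore at least $J$ on a set of length at most $4L\tau^2/J=CJ/L$. Fubini's theorem proves the claim.

*Step 2: Alexandrov's estimate.* Let $p'=(p+q/J)/(1+1/J)$. On $\partial S_p$, the function $\Psi(w)-p'\cdot w$ exceeds its value at $w_p$ by at least $1/2$. Put
$$\Xi_p=p'+\tfrac14(S_p-S_p)^\circ,$$
where $^\circ$ denotes the polar set. For $\xi\in\Xi_p$, the convex function $\Psi(w)-\xi\cdot w$ is strictly larger on $\partial S_p$ than at $w_p$. So it attains its minimum, and all its minimizers lie in $S_p$. In particular $\xi$ is a subgradient of $\Psi$, so $|\xi|_\infty\le2L$. By John's ellipsoid theorem, $|S_p|\,|\Xi_p|\ge c$.

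*Step 3: sampling.* Draw a uniform point of $D$. Also draw a uniform $\xi\in[-2L,2L]^d$, and take a minimizer of $\Psi(w)-\xi\cdot w$ if there is one. For each $p\in\Pi$, one of these two points lies in $S_p$ with probability at least
$$\max\Big(\frac{|S_p|}{|D|},\frac{|\Xi_p|}{(4L)^d}\Big)\ge c\,(JL^{d-1})^{-1/2}\ge c'\Lambda^{1-d}.$$
Here we used $JL^{d-1}=4\Lambda^2L^{d-2}\le4\Lambda^{2d-2}$.

Since $\#\Pi\le C\Lambda^{2d}$, independent repetition and a union bound give a set $\mathcal N\subset[-2,2]^d$ of at most $C\Lambda^{d-1}\log\Lambda$ points that meets every $S_p$. Consequently,
$$\chi(p)-3\le\max_{w\in\mathcal N}\big(p\cdot w-\Psi(w)\big)\le\chi(p)\qquad(p\in\Pi).$$
Record each $w\in\mathcal N$ to precision $\Lambda^{-2}$, and the value $\Psi(w)=O(\Lambda^2)$ to precision $1$. This takes $O(\log\Lambda)$ bits per point. ∎

## 3. The sampling inequality

Let $Q_0=[0,1)^d$, let $n\ge2$ be an integer, and put $h=2^{-n}$. In this section a *cube* is a dyadic subcube $Q$ of $Q_0$ with side $r_Q\ge h$. A *leaf* is a cube of side $h$. We write $\langle\cdot\rangle_Q$ for the Lebesgue average over $Q$, and $\mathbb B$ for the closed unit ball of $\mathbb R^d$.

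Let $\omega$ be a random element, let $u=u(\omega)\in\mathbb B$, and let $X$ be a random point of $Q_0\cup\{\partial\}$. Here $\partial$ is an extra point at which all functions are taken to vanish. Assume that, given $\omega$, the law of $X$ restricted to $Q_0$ has a jointly measurable density $\rho_\omega>0$ satisfying
$$\sup_Q\rho_\omega\le A\inf_Q\rho_\omega\ \text{ for all leaves},\qquad
\langle\rho_\omega\rangle_Q\le A\,\frac{r_Q}{h}\inf_Q\rho_\omega\ \text{ for all cubes}.\tag{H}$$
For $y\in Q_0$, let $\sigma_y$ be the law of $u$ given $X=y$, obtained by weighting $\omega$ with $\rho_\omega(y)/\mathbb E\rho_\omega(y)$. Let $V(y)$ be its mean.

Let $\mathcal F$ be the set of functions $f:Q_0\times\mathbb B\to[-1,1]$ that are convex in the second variable and satisfy
$$|f(y,w)-f(y',w')|\le|y-y'|_\infty+|w-w'|.$$
Constants in this section depend only on $d$ and $A$.

**Proposition 2.** *There is a constant $C_*$ such that, if $X_1,\dots,X_N$ are independent copies of $X$ and $N\ge C_*n^{3d+1}h^{-d}$, then*
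$$\mathbb E\sup_{f\in\mathcal F}\Big[\frac1N\sum_{k=1}^Nf(X_k,V(X_k))-\mathbb Ef(X,u)\Big]\le Cn^3h .$$

Write $P$ for the law of $X$ and $P_N$ for the empirical measure of the sample. For $f\in\mathcal F$, put
$$g(y)=f(y,V(y)),\qquad \operatorname{gap}(f)=\mathbb Ef(X,u)-Pg\ge0 .$$

### 3.1 What the Jensen gap controls

Extend $f$ to all $w\in\mathbb R^d$ by $\inf_{w'\in\mathbb B}(f(y,w')+|w-w'|)$. This preserves convexity and the Lipschitz bound. For each $y$, choose an affine function $\ell_y\le f(y,\cdot)$ with equality at $V(y)$. Define
$$F(y,w)=f(y,w)-\ell_y(w),\qquad F^*(y,w)=\sup_{y'\text{ in the leaf of }y}F(y',w),\qquad F_Q(w)=\langle F^*(\cdot,w)\rangle_Q .$$
These functions are nonnegative, convex and $2$-Lipschitz in $w$. Since $F^*$ is constant on leaves, no measurable choice of $\ell_y$ is needed. For $\lambda\ge1$, define the good set
$$G(\lambda)=\{x\in Q_0:\ F_Q(V(x))\le\lambda r_Q\text{ for every cube }Q\ni x\}.$$

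**Lemma 3.** *If $K\ge1$ and $\operatorname{gap}(f)\le Kh$, then $P(Q_0\setminus G(\lambda))\le CKn/\lambda$.*

*Proof.* Put $q(y)=\int F(y,\cdot)\,d\sigma_y=\int f(y,\cdot)\,d\sigma_y-g(y)$, so that $Pq=\operatorname{gap}(f)$.

Let $y,y_0$ lie in the same leaf. By (H), $\sigma_y\le A^2\sigma_{y_0}$ and $\sigma_{y_0}\le A^2\sigma_y$. Since $g(y)\ge\ell_{y_0}(V(y))-h$,
$$q(y)\le\int F(y_0,\cdot)\,d\sigma_y+2h\le A^2q(y_0)+2h .$$
Also $|\ell_y-\ell_{y_0}|\le F(y,\cdot)+F(y_0,\cdot)+h$. Hence
$$\|\ell_y-\ell_{y_0}\|_{L^1(\sigma_{y_0})}\le C(q(y_0)+h).$$
The affine functions restricted to $\operatorname{supp}\sigma_{y_0}$ form a subspace of $L^1(\sigma_{y_0})$ of dimension at most $d+1$. An Auerbach basis $(\phi_j)$ of this subspace has $\|\phi_j\|=1$, and every element $\ell$ satisfies $|\ell|\le\|\ell\|\sum_j|\phi_j|$ on the support. Using $F(y,\cdot)\le F(y_0,\cdot)+h+|\ell_y-\ell_{y_0}|$, we obtain
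$$\int F^*(y_0,\cdot)\,d\sigma_{y_0}\le C(q(y_0)+h).$$
Integrating in $y_0$ gives $\mathbb EF^*(X,u)\le CKh$.

Let $Q_r(x)$ be the cube of side $r$ containing $x$. By Jensen's inequality and (H),
$$\mathbb EF_{Q_r(X)}(V(X))\le\mathbb EF_{Q_r(X)}(u)=\mathbb E\sum_{r_Q=r}\langle\rho_\omega\rangle_Q\int_QF^*(y,u)\,dy\le A\frac rh\,\mathbb EF^*(X,u)\le CKr .$$
Apply Markov's inequality and sum over the $n+1$ values of $r$. ∎

### 3.2 Small families of approximants

**Lemma 4.** *Let $s\in[h,1]$ and $\lambda\ge1$ be powers of two. There is a family $\mathcal A(s,\lambda)$ of Borel functions on $Q_0$, independent of $f$, with*
$$\log\#\mathcal A(s,\lambda)\le C(n+\log\lambda)^3s^{-d}\lambda^{d-1},$$
*such that for each $f\in\mathcal F$ some $a\in\mathcal A(s,\lambda)$ satisfies:*

(i) *$|a-g|\le Cs$ on $G(\lambda)$;*

(ii) *if $s/\lambda\le h$, then $a\ge g$ on all of $Q_0$.*

*Proof.* Put $r=\max(h,s/\lambda)$ and $G=G(\lambda)$. We work separately in each of the $s^{-d}$ cubes of side $s$. Fix one, $Q^0$, choose $y^0\in Q^0$, and put $\varphi=f(y^0,\cdot)$. Then $|f(y,\cdot)-\varphi|\le s$ for $y\in Q^0$.

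*Step 1: principal cubes.* We construct a tree of principal cubes with root $Q^0$. All will have side at least $r$. For a principal cube $Q$, put $\Theta=\Theta_Q=\lambda r_Q/s\ge1$.

If $Q\cap G=\emptyset$, give $Q$ no children and set $a=1$ on $Q$. Both (i) and (ii) hold there.

Otherwise, let $S$ be the set of points $w$ of the lattice $\frac h{2\sqrt d}\mathbb Z^d$ with $|w|\le2$ and $F_Q(w)\le2\Theta s$. For $x\in Q\cap G$, all vertices of a lattice cell containing $V(x)$ belong to $S$, because $F_Q$ is $2$-Lipschitz and $h\le\Theta s$. Choose $w_0,\dots,w_d\in S$ spanning a simplex of maximal volume. By maximality, the barycentric coordinates of every point of $S$ lie in $[-1,1]$. The same then holds for $V(x)$, for every $x\in Q\cap G$.

Put $m(y)=\sum_jF^*(y,w_j)$, so that $\langle m\rangle_Q\le2(d+1)\Theta s$. The children of $Q$ are the maximal cubes $Q'\subset Q$ with $r_{Q'}\ge r$ and
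$$\langle m\rangle_{Q'}>4(d+1)\Theta s\,\frac{r_Q}{r_{Q'}}.\tag{2}$$
They are disjoint, so $\sum_{Q'}r_{Q'}^{d-1}\le\frac12r_Q^{d-1}$. Summing over generations gives
$$\sum_{Q\text{ principal}}\Theta_Q^{d-1}\le2\lambda^{d-1}.\tag{3}$$
Let $Y_Q$ be $Q$ minus its children. These sets partition $Q^0$.

*Step 2: the approximant on $Y_Q$, when $Q\cap G\ne\emptyset$.* Use the affine coordinates in velocity space in which $w_0=0$ and $w_j=e_j$. Let $\ell^0$ be an affine function with $\ell^0(w_j)\in s\mathbb Z$ and $|\ell^0(w_j)-\varphi(w_j)|\le s$ for all $j$. Set
$$\psi=\frac{\varphi+s-\ell^0}{4s},\qquad\tilde\ell_y=\frac{\ell_y-\ell^0}{4s}\quad(y\in Q).$$
Then
$$0\le\psi-\tilde\ell_y\le\frac{F(y,\cdot)+2s}{4s},\qquad|\tilde\ell_y(w_j)|\le\frac{m(y)+2s}{4s}.\tag{4}$$

Let $x\in Y_Q\cap G$, and let $J\in[1,\Theta]$ be a power of two. We claim that some $y\in Q$ satisfies
$$m(y)\le8(d+1)\Theta^2s/J,\qquad F(y,V(x))\le2Js.\tag{5}$$

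* If $Js/\lambda\ge r$, let $Q'\ni x$ have side $Js/\lambda$. Since $x\in Y_Q$, this cube fails (2), so $\langle m\rangle_{Q'}\le4(d+1)\Theta^2s/J$. Since $x\in G$, we have $\langle F^*(\cdot,V(x))\rangle_{Q'}\le Js$. Divide each of the two functions by its bound and add them. At some $y\in Q'$ the sum is at most $2$, which gives (5).
* If $Js/\lambda<r$, then $r=h$. The leaf of $x$ fails (2), and $m$ is constant on it. Since $F(x,V(x))=0$, we can take $y=x$.

By (4) and (5), $\psi$ has a minorant of slope at most $C\Theta^2/J$ that is within $J$ of $\psi$ at $V(x)$. The case $J=\Theta$ and the bound on barycentric coordinates also give $|\psi(V(x))|\le C\Theta$. Therefore $V(x)\in E_\Lambda(\psi)$ for $\Lambda=C_d\Theta$, where $C_d$ is a large power of two. For $\Theta<J\le\Lambda$, one uses the minorant found for $J=\Theta$.

If $Y_Q\cap G=\emptyset$, set $a=1$ on $Y_Q$. Otherwise take $U$ from Lemma 1 and set
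$$a(x)=\ell^0(V(x))+4s\,U(V(x))\qquad(x\in Y_Q).$$
Lemma 1(b) gives (i).

Suppose $s/\lambda\le h$, so that $r=h$. For every $x\in Y_Q$, good or not, the leaf of $x$ fails (2). Hence $m(x)\le4(d+1)\Theta^2s$. By (4), the minorant $\tilde\ell_x$ has slope at most $\Lambda^2$. Lemma 1(a) gives $a(x)\ge\ell_x(V(x))=g(x)$, which is (ii).

*Step 3: counting.* The map $V$ does not depend on $f$. So $a$ is determined on $Q^0$ by the list of principal cubes and, for each of them, either the instruction $a=1$ or the data $(w_0,\dots,w_d,\ell^0,U)$.

By (3), there are at most $2\lambda^{d-1}$ principal cubes. A cube, its simplex and $\ell^0$ take $O(n)$ bits. By Lemma 1 and (3), all the functions $U$ together take $O(\lambda^{d-1}\log^3(2\lambda))$ bits. ∎

### 3.3 Proof of Proposition 2

Let $K\ge1$ be a power of two, to be chosen at the end. The constants below do not depend on $K$. We first treat the functions $f\in\mathcal F$ with $\operatorname{gap}(f)\le Kh$.

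For $i,j\ge0$ with $i+j\le n$, let $a_{ij}$ be the approximant of Lemma 4 with $s=2^{-i}$ and $\lambda=K2^j$, except that we take $a_{0j}=1$. Write $G_j=G(K2^j)$; these sets increase with $j$. For some $C_1\ge2$,
$$P(Q_0\setminus G_j)\le Cn2^{-j},\qquad|a_{ij}-g|\le C_12^{-i}\text{ on }G_j,\qquad a_{i,n-i}\ge g\text{ on }Q_0.\tag{6}$$

*Step 1: compatible approximants.* Put $b_{i0}=a_{i0}$. For $j\ge1$, let $b_{ij}(x)$ be the point nearest to $b_{i,j-1}(x)$ in the closed interval with centre $a_{ij}(x)$ and radius $2jC_12^{-i}$. Then
$$|b_{ij}-g|\le(2j+1)C_12^{-i}\text{ on }G_j,\qquad b_{ij}=b_{i,j-1}\text{ on }G_{j-1}.$$
The second assertion holds because, on $G_{j-1}$, the value $b_{i,j-1}$ already lies in that interval.

Put $\kappa=3(2n+1)C_1$. For $i\ge1$, let $\delta_{ij}$ be $b_{ij}-b_{i-1,j}$ truncated to $[-\kappa2^{-i},\kappa2^{-i}]$. No truncation occurs on $G_j$, and $\delta_{ij}=\delta_{i,j-1}$ on $G_{j-1}$. Define on $Q_0$
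$$g_i=1+\sum_{k=1}^i\delta_{k,n-k}\qquad(0\le i\le n).$$
Everywhere, $|g_n-g_i|\le\kappa2^{-i}$. On $G_{n-i}$ we have $\delta_{k,n-k}=\delta_{k,n-i}$ for $k\le i$, so the sum telescopes and $g_i=b_{i,n-i}$. Hence
$$|g_i-g|\le\kappa2^{-i}\quad\text{and}\quad|g_i-a_{i,n-i}|\le\kappa2^{-i}\qquad\text{on }G_{n-i}.\tag{7}$$

*Step 2: an upper bound for $g$.* Let $B_i=\{a_{i,n-i}>g_i+\kappa2^{-i}\}$. Then $B_0=\emptyset$, and $B_i\subset Q_0\setminus G_{n-i}$ by (7). Outside $B_i$, (6) gives $g\le g_n+2\kappa2^{-i}$. Using, at each point $x$, the largest $i$ with $x\notin B_i$, we obtain
$$g\le\bar g:=g_n+2\kappa h+4\kappa\sum_{i=1}^n2^{-i}\mathbf 1_{B_i}\qquad\text{on }Q_0 .$$
The same argument, using (7) and $|g_0-g|\le2$, gives
$$|g-g_n|\le2\kappa h+4\kappa\sum_{i=1}^n2^{-i}\mathbf 1_{Q_0\setminus G_{n-i}}.$$
By (6), it follows that
$$P(\bar g-g)\le Cn^3h.\tag{8}$$

*Step 3: fluctuations of $\bar g$.* Put
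$$H_{ij}=H\,2^{id+j(d-1)},\qquad H=CK^{d-1}(n+\log K)^3,$$
with $C$ large. Say that a function constructed from $f$ has *type $(i,j)$* if:

* its absolute value is at most $Cn2^{-i}$;
* it vanishes outside a set of $P$-measure at most $Cn2^{-j}$;
* as $f$ varies, it ranges over at most $e^{H_{ij}}$ functions.

The function $\bar g$ is a sum of $O(n^2)$ such terms:

| Term | Type |
|---|---|
| $(1+2\kappa h)\mathbf 1_{Q_0}$ | $(0,0)$ |
| $\delta_{i0}$ | $(i,0)$ |
| $\delta_{ij}-\delta_{i,j-1}$, for $1\le j\le n-i$ | $(i,j)$ |
| $4\kappa2^{-i}\mathbf 1_{B_i}$ | $(i,n-i)$ |

The first two requirements were checked above. For the third, $\delta_{ij}$ and $\delta_{i,j-1}$ depend only on the $a_{i'j'}$ with $i'\le i$ and $j'\le j$. The set $B_i$ depends only on those with $i'\le i$ and $i'+j'\le n$. Summing the bounds of Lemma 4 over these indices gives geometric series, bounded by $H_{ij}$ and $H_{i,n-i}$ respectively.

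Apply Bernstein's inequality, with failure probability $e^{-2H_{ij}}$, to each possible term of type $(i,j)$. By a union bound, with probability at least $1-h$, every such term $\phi$, for every $f$, satisfies
$$(P_N-P)\phi\le Cn2^{-i}\Big(\sqrt{n2^{-j}H_{ij}/N}+H_{ij}/N\Big).$$
Suppose $N\ge nHh^{-d}$. Since $i+j\le n$ and $d\ge2$,
$$2^{-2i}\,n2^{-j}H_{ij}/N\le2^{(i+j)(d-2)}h^d\le h^2,\qquad2^{-i}H_{ij}/N\le2^{(i+j)(d-1)}h^d\le h .$$
So each term contributes at most $Cnh$. Together with (8), this shows that on the same event
$$(P_N-P)g\le C_2n^3h\qquad\text{whenever }\operatorname{gap}(f)\le Kh,\tag{9}$$
where $C_2\ge1$ does not depend on $K$.

*Step 4: conclusion.* Choose $K$ with $C_2n^3\le K<2C_2n^3$. Then $nH\le C_*n^{3d+1}$ for a suitable $C_*$.

If $f\in\mathcal F$ has $\operatorname{gap}(f)>Kh$, apply (9) to the multiple $\frac{Kh}{\operatorname{gap}(f)}f\in\mathcal F$. In all cases we get
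$$(P_N-P)g\le\max(Kh,\operatorname{gap}(f)).$$
Therefore $P_Ng\le\mathbb Ef(X,u)+Kh$ for all $f\in\mathcal F$. The complementary event contributes at most $2h$ to the expectation. ∎

## 4. Proof of Theorem A

We use two known facts.

**Flows** ([AGS]; in this form, [B, §5.3]). Suppose a narrowly continuous family of probabilities $\nu_t$ solves $\partial_t\nu+\operatorname{div}(b\nu)=0$, with $b$ Borel and $\iint|b|\,d\nu_t\,dt<\infty$. Then there is a random absolutely continuous solution $\gamma$ of $\dot\gamma=b(t,\gamma)$ such that $\gamma(t)$ has law $\nu_t$ for every $t$.

**Chattering** ([Y]; [B, Theorems 9 and 11, Lemma 10]). Every generalized curve above $\gamma$ is a $W_1$-limit of measures $\bar\gamma_k$, where the $\gamma_k$ are smooth and converge uniformly to $\gamma$.

Constants now depend on $M$ and $Z$. Put
$$\tau(t)=\int_{\{x\notin Z\text{ or }|v|>R\}}(1+|v|)\,d\eta_t,\qquad\delta(x,y)=\min(1,|x-y|).$$
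Constant curves give $e_N(\eta)\le1+R+\int\tau\,dt$, so we may assume that $N$ is large.

### Step 1: charts

Choose finitely many sets $U_\alpha$ whose interiors cover $Z$. Each $U_\alpha$ is the image of $Q_0$ under a smooth parametrization defined near $\overline{Q_0}$. Choose smooth functions $\zeta_\alpha\ge0$, compactly supported in the interior of $U_\alpha$, such that $\zeta_0=1-\sum_\alpha\zeta_\alpha$ is nonnegative and vanishes on $Z$.

Choose smooth orthonormal frames $O_\alpha(y):\mathbb R^d\to T_yM$ over $\overline{U_\alpha}$. Extend each to a Lipschitz map from $M$ to the $m\times d$ matrices of operator norm at most $1$. Let $U=\bigcup_\alpha U_\alpha$.

### Step 2: smoothing

Let $\beta:M\to[0,1]$ be smooth, compactly supported, and equal to $1$ within Euclidean distance $1$ of $U$. Let $\pi$ be the nearest-point projection onto $M$. For a small fixed $\varepsilon\in(0,\frac12]$, the maps
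$$\Phi_z(x)=\pi(x+\varepsilon\beta(x)z),\qquad z\in\mathbb R^m,\ |z|\le1,$$
are smooth. They satisfy $|\Phi_z(x)-x|\le2\varepsilon|z|$ and $|d\Phi_z\,v-v|\le C|z||v|$.

Given $h=2^{-n}$, define a random map $\Phi:M\to M$ as follows.

* For each $r\in\{1,\frac12,\dots,h\}$, with probability $h/(2r)$, take $\Phi=\Phi_z$ with $z$ uniform in the ball of radius $r$.
* With the remaining probability $h/2$, let $\Phi$ be a constant map whose value is uniform in $U$.

For every $(x,v)\in TM$,
$$\mathbb E\,\delta(x,\Phi(x))\le Cnh,\qquad\mathbb E|d\Phi_xv-v|\le Cnh|v|.\tag{10}$$

Integrate along the normal fibres of a tubular neighbourhood. At scale $r$, the density of $\Phi_z(x)$ at a point $y\in U$ then lies between
$$cr^{-d}\mathbf 1_{\{|x-y|\le\varepsilon r/2\}}\quad\text{and}\quad Cr^{-d}\mathbf 1_{\{|x-y|\le2\varepsilon r\}}.$$
Summing over the scales and the constant maps, the density of $\Phi(x)$ on $U$ is comparable to
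$$\frac h{(h+\delta(x,y))^{d+1}},$$
uniformly in $x\in M$.

In each chart this density satisfies (H), with $A$ independent of $n$. The condition on leaves is immediate. Consider a cube $Q$ of side $r$. If $\delta(x,\cdot)\ge r$ on $Q$, the density varies by a bounded factor on $Q$. Otherwise its infimum on $Q$ is at least $chr^{-d-1}$, while its average is at most $r^{-d}$.

Take the largest $n$ with $C_*n^{3d+1}2^{nd}\le N$. Then
$$n^3h\le Cn^{6+1/d}N^{-1/d}\le C(\log N)^7N^{-1/d}.\tag{11}$$

### Step 3: the sampled curves

At time $t$, let $(x,v)$ have law $\eta_t$ and be independent of $\Phi$. Put
$$X=\Phi(x),\qquad\tilde v=d\Phi_xv,\qquad\hat v=v\,\mathbf 1_{\{|v|\le R\}}.$$
With $P_y$ denoting the orthogonal projection onto $T_yM$, choose jointly Borel versions of
$$b(t,y)=\mathbb E[\tilde v\mid X=y],\qquad w(t,y)=P_y\,\mathbb E[\hat v\mid X=y].$$
Then $|w|\le R$. By (10), for large $N$,
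$$\mathbb E|b-w|(t,X)\le\mathbb E|\tilde v-\hat v|\le CRnh+2\tau(t).\tag{12}$$

For a test function $g$, apply the transport identity to $g(t,\Phi(x))$ and average over $\Phi$. (For constant $\Phi$ the identity is trivial.) This shows that the laws of $X$ solve the continuity equation with field $b$. Let $\gamma_1,\dots,\gamma_N$ be independent copies of the associated random solution. For each $t$, the points $X_i=\gamma_i(t)$ are independent copies of $X$.

### Step 4: the estimate at a fixed time

For $f\in\mathcal L$, let $f^c(t,y,\cdot)$ be the convex envelope of $f(t,y,\cdot)$ on the closed ball of radius $2R$ in $T_yM$. Put
$$S(t)=\sup_{f\in\mathcal L}\Big[\frac1N\sum_if^c(t,X_i,w(t,X_i))-\int f(t,\cdot)\,d\eta_t\Big].$$
We claim that, for almost every $t$,
$$\mathbb ES(t)\le CRn^3h+5\tau(t).\tag{13}$$

Fix $t$ and omit it from the notation. Define
$$u_\alpha=O_\alpha(x)^{\mathsf T}\hat v/R,\qquad V_\alpha(y)=\mathbb E[u_\alpha\mid X=y],\qquad f_\alpha(y,u)=\zeta_\alpha(y)f^c(y,RO_\alpha(y)u).$$
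On $U_\alpha\times\{|u|\le2\}$, the function $f(y,RO_\alpha(y)u)$ is bounded by $4R$ and is $CR$-Lipschitz in $y$. Its convex envelope in $u$ inherits both properties. Being bounded and convex, the envelope is also $8R$-Lipschitz in $u$ on $\mathbb B$. Thus $f_\alpha/(CR)\in\mathcal F$ in the chart. Proposition 2, with $\omega=(x,v)$, gives
$$\mathbb E\sup_{f\in\mathcal L}\Big[\frac1N\sum_if_\alpha(X_i,V_\alpha(X_i))-\mathbb Ef_\alpha(X,u_\alpha)\Big]\le CRn^3h.\tag{14}$$

We compare the two terms of $S(t)$ with those of (14). First,
$$f^c(y,w(y))\le\sum_\alpha f_\alpha(y,V_\alpha(y))+\mathcal E(y),\tag{15}$$
where the error
$$\mathcal E=8\sum_\alpha\zeta_\alpha\,|O_\alpha^{\mathsf T}w-RV_\alpha|+\zeta_0\,(2+|w|)$$
does not depend on $f$. For $y\in U_\alpha$,
$$(O_\alpha^{\mathsf T}w-RV_\alpha)(y)=\mathbb E\big[(O_\alpha(X)-O_\alpha(x))^{\mathsf T}\hat v\mid X=y\big].$$
Also $\zeta_0(X)\le C\delta(x,X)$ when $x\in Z$. Hence (10) gives
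$$\mathbb E\,\zeta_0(X)(2+|v|)\le CRnh+2\tau(t),\qquad\mathbb E\,\mathcal E(X)\le CRnh+2\tau(t).\tag{16}$$

Second, for $X\in U_\alpha$ we have $O_\alpha(X)O_\alpha(X)^{\mathsf T}=P_X$. Since $P_x\hat v=\hat v$, it follows that
$$|RO_\alpha(X)u_\alpha-\hat v|\le CR\,\delta(x,X).$$
Using $f^c\le f$, we get
$$\sum_\alpha f_\alpha(X,u_\alpha)\le f(x,v)+\zeta_0(X)(2+|v|)+CR\,\delta(x,X)+|v-\hat v| .$$
The right side has expectation at most $\int f\,d\eta_t+CRnh+3\tau(t)$. Together with (14), (15) and (16), this proves (13).

### Step 5: restoring the velocities

Fix the sample. Let $\mathcal G$ be the convex set of measures $\frac1N\sum_i\Gamma_i$, where $\Gamma_i$ is a generalized curve above $\gamma_i$.

The set $\mathcal L$ is convex, and compact for locally uniform convergence. The quantity $\int f\,d(\Gamma-\eta)$ is affine in each of $f$ and $\Gamma$, and is continuous in $f$ by dominated convergence. Ky Fan's minimax theorem [F] therefore gives
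$$\inf_{\Gamma\in\mathcal G}W_1(\eta,\Gamma)=\sup_{f\in\mathcal L}\,\inf_{\Gamma\in\mathcal G}\int f\,d(\Gamma-\eta).$$

Fix $f$. By Carathéodory's theorem and measurable selection, there are measurable families of probabilities $\theta_{i,t}$ on the ball of radius $2R$ in $T_{\gamma_i(t)}M$, with mean $w(t,\gamma_i(t))$, such that
$$\int f(t,\gamma_i(t),\cdot)\,d\theta_{i,t}=f^c(t,\gamma_i(t),w(t,\gamma_i(t))).$$
Translate $\theta_{i,t}$ by $(b-w)(t,\gamma_i(t))$. The new mean is $\dot\gamma_i(t)$, so this defines a generalized curve above $\gamma_i$. The integral of $f$ changes by at most $|b-w|$. Hence
$$\inf_{\Gamma\in\mathcal G}W_1(\eta,\Gamma)\le\mathcal R:=\int_0^1\Big(S(t)+\frac1N\sum_i|b-w|(t,\gamma_i(t))\Big)dt .$$
By (12) and (13),
$$\mathbb E\mathcal R\le CRn^3h+7\int_0^1\tau(t)\,dt.\tag{17}$$
Choose a sample with $\mathcal R\le\mathbb E\mathcal R$. Chattering and (11) complete the proof. ∎

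## 5. Proof of Theorem B

Take $Z=M$ and $N=T$. As before, we may assume that $N$ is large. The Riemannian distance $d_M$ is comparable to $\delta$.

Since $\mu_0=\mu_1$, the points $(\gamma_i(0))_i$ and the points $(\gamma_i(1))_i$ of §4 are each an independent sample from the same law. Apply Proposition 2 with $u=0$ in each chart. It shows that both empirical measures are within expected distance $Cn^3h$ of this law. Optimal transport between two empirical measures of $N$ points is realized by a permutation. Therefore
$$\mathcal R'=\min_{\sigma\in\mathfrak S_N}\frac1N\sum_id_M(\gamma_i(1),\gamma_{\sigma(i)}(0))\quad\text{satisfies}\quad\mathbb E\mathcal R'\le Cn^3h .$$

Choose a sample for which $\mathcal R+\mathcal R'$ is at most its expectation, and apply (17) and chattering. We obtain smooth curves, still called $\gamma_i$, and a permutation $\sigma$ with
$$W_1\Big(\eta,\frac1N\sum_i\bar\gamma_i\Big)+\frac1N\sum_id_M(\gamma_i(1),\gamma_{\sigma(i)}(0))\le CRn^3h+7\int_0^1\tau\,dt.\tag{18}$$

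We next make $\sigma$ a single cycle. Any collection of at most $N$ points of $M$ has a closed tour of length at most $CN^{1-1/d}$. To see this, take a maximal $N^{-1/d}$-separated set, which has $O(N)$ points. Join its points when their distance is at most $3N^{-1/d}$, and attach each given point to a nearest one. This graph is connected, and walking around a spanning tree gives the tour.

Choose one index in each cycle of $\sigma$. Order these indices as $j_1,\dots,j_k$ along such a tour of their starting points $\gamma_j(0)$. Then $(j_1\,\cdots\,j_k)\circ\sigma$ is a single $N$-cycle. Replacing $\sigma$ by it adds at most $CN^{-1/d}$ to the left side of (18).

Finally, modify each $\gamma_i$ by running through it during $[0,1-\epsilon]$, and then following a minimizing geodesic to $\gamma_{\sigma(i)}(0)$. Since $|f|\le2+|v|$ for $f\in\mathcal L$, this moves $\bar\gamma_i$ by at most
$$d_M(\gamma_i(1),\gamma_{\sigma(i)}(0))+o(1)\qquad(\epsilon\to0).$$
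Concatenating in the order of $\sigma$ gives an absolutely continuous $N$-periodic curve. Approximating it in $W^{1,1}$ by a smooth $N$-periodic curve changes its measure by an arbitrarily small amount [B, Lemma 10]. Now (11) gives the theorem. ∎

## 6. Lower bounds

*Proof of Theorem C.* Choose $c_0>0$ and a compact set $Y\subset I\times M$ of positive volume such that the $(t,x)$-marginal of $\eta$ dominates $c_0\,dt\otimes\mathrm{vol}$ on $Y$. Put $a=c_0|Y|$.

Let $\Gamma=\sum_{i=1}^Np_i\Gamma_i$ be a convex combination of generalized curves above curves $\gamma_i$. We may assume $W_1(\eta,\Gamma)\le1$. Testing with $|v|$ gives
$$\sum_ip_i\operatorname{length}(\gamma_i)\le1+\int|v|\,d\eta .$$
So there is $L_0$, depending only on $\eta$, such that the curves longer than $L_0$ have total weight at most $a/4$.

For $0<r<\frac14$, the graph of each remaining curve is covered by $C/r$ balls of radius $r$ in $I\times M$. Its $r$-neighbourhood therefore meets $Y$ in volume at most $Cr^d$. Take $r=c_1N^{-1/d}$, with $c_1$ so small that these neighbourhoods cover at most half of $Y$. Test with the minimum of $r$ and the distance to the union of these graphs. This gives
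$$W_1(\eta,\Gamma)\ge\frac{ra}2-\frac{ra}4=\frac{ac_1}4N^{-1/d}.\qquad∎$$

**Selecting curves from a decomposition is not enough.** Let $M=\mathbb R^d/\mathbb Z^d$ be the flat torus. Let $\phi:\mathbb R/\mathbb Z\to[0,1]^{d-1}$ be a measure-preserving Borel map, and put
$$V_k(x)=(\phi(kx_d),0),\qquad\eta^k=dt\otimes dx\otimes\delta_{V_k(x)}.$$
These are closed measures with speeds at most $\sqrt d$. By [B, Proposition 20], every decomposition of $\eta^k$ is carried by integral curves of $V_k$. Each such curve has constant velocity, because $x_d$ is constant along it.

As $k\to\infty$, the measures $\eta^k$ converge to the uniform measure $\eta^\infty$ on $I\times M\times([0,1]^{d-1}\times\{0\})$. In $I\times TM$, the $r$-neighbourhood of $N$ constant-velocity curves of speed at most $\sqrt d$ has $\eta^\infty$-measure at most $CNr^{2d-1}$. Every convex combination of these curves is therefore at distance at least $cN^{-1/(2d-1)}$ from $\eta^\infty$.

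For $k$ large in terms of $N$, the same bound holds for $\eta^k$, with $c/2$ in place of $c$. The curves of Theorem A must therefore, in general, be taken outside every decomposition of $\eta$.
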